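\documentclass[superscriptaddress]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ical{\mathcal{I}}
\def\sfrac#1#2{{\textstyle\frac{#1}{#2}}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\bL{\mathbf L}
\def\bR{\mathbf R}
\def\Res{\mathop{\rm Res}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Commuting invariants in angular conformal mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete sets of commuting integrals for the angular subsystems
of integrable conformal mechanical systems, starting from the Liouville integrals
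of the full system. For the angular Calogero model with any number of particles
they are explicit real rational functions, and their quantum versions are fractions
of differential operators. For every Coxeter root system, we prove that the square root
of the classical angular Hamiltonian becomes an anisotropic oscillator after a global
analytic canonical transformation. For the root systems $D_4$, $F_4$ and $H_4$ with
arbitrary couplings, we obtain Liouville integrals which are polynomial in the momenta,
in both the classical and the quantum theory. Their orders are $(2,3,6)$, $(2,4,8)$
and $(2,6,12)$, and they come from the elliptic Calogero--Moser systems of complex
crystallographic groups.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
The rational Calogero model \cite{calogero69,moser} describes $N$ particles on a line
with inverse-square repulsion,
\be
\label{Calogero}
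H_0=\frac12\sum_{i=1}^N p_i^2+\sum_{i<j}\frac{g^2}{(q_i-q_j)^2}\ .
\ee
It belongs to a family of integrable systems labelled by Coxeter root systems in $\R^N$
\cite{perelomov81},
\be
\label{Coxeter}
H_0=\frac12\,p^2+\frac12\sum_{\alpha>0}\frac{g_\alpha^2\,\alpha^2}{(\alpha\cdot q)^2}\ ,
\ee
whose couplings $g_\alpha$ are invariant under the reflection group $W$.
Each of these Hamiltonians forms an $sl(2,\R)$ algebra with $D=p\cdot q$ and $K=\frac12q^2$,
\be
\label{sl2}
\{H_0,D\}=2H_0,\qquad \{K,D\}=-2K,\qquad \{H_0,K\}=D.
\ee
In polar coordinates the Casimir element depends only on the angles and their
momenta, collectively denoted by $u$:
\be
\label{ical}
\ical(u)=4H_0K-D^2,\qquad H_0=\frac{p_r^2}{2}+\frac{\ical(u)}{2r^2}\ .
\ee
It is the Hamiltonian of a system on the sphere $S^{N-1}$, known as angular mechanics.

Many integrals of this system are available \cite{hkln,hlns,hln}.
Hakobyan, Karakhanyan and Lechtenfeld \cite{hkl} generated integrals of conformal
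mechanics from tensor products of SL(2,$\R$) multiplets. They also built
oscillating observables for the angular system and for the harmonically confined one,
and connected the two families by a noncanonical map.
These methods do not say which angular integrals commute,
whereas Liouville integrability requires $N{-}1$ independent ones in involution,
$\ical$ included.

This gap was noted in \cite{hlns} and was stated as an open problem by Feigin and
Hakobyan \cite{fh} and by Correa and Lechtenfeld \cite{cl}.
The quantum spectrum is known \cite{flp}, and the symmetry algebra, generated by Dunkl
angular momenta, has been analyzed in detail \cite{fh,bfh}.
To our knowledge, however, Liouville sets for irreducible root systems have been found
only up to rank three, where a single extra integral suffices \cite{hlns,cl}.
Likewise, action-angle variables have been constructed in rank two \cite{lny}, while
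in general the dependence of $\ical$ on the actions has been inferred from the
classical limit of the spectrum \cite{hln14}.

Here we solve the problem in three classes of functions: rational ones for
\eqref{Calogero} with any $N$, globally analytic ones for every root system, and
polynomials in the momenta for $D_4$, $F_4$ and $H_4$. We do not decide whether polynomial
Liouville sets exist for the other irreducible root systems of rank four or more, and
in particular for \eqref{Calogero} with $N\ge5$. The paper proceeds as follows.

In Section~\ref{sec:slice}, the angular phase space is embedded canonically into that of the
confined system. The top harmonics of \cite{hkl} then define a Poisson homomorphism,
which turns commuting integrals of $H_0$ into commuting complex integrals of $\ical$.

In Section~\ref{sec:com}, we consider conformal systems with a free center of mass and
obtain a complete set of real commuting angular integrals, rational in the momenta.
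The same calculation applies in the quantum case.

Section~\ref{sec:calogero} specializes these constructions to the Calogero models.
For \eqref{Calogero} the result is the short trace formula \eqref{F-trace}.
We then prove that the classical angular model of any root system has global
analytic oscillator coordinates.

Section~\ref{sec:rank4} treats rank four, the first case in which two integrals other than
$\ical$ have to commute. For $D_4$, $F_4$ and $H_4$ we find two such differential operators
by relating the angular model to the integrable systems of Etingof, Felder, Ma and
Veselov \cite{efmv}. Two technical steps are carried out in the appendices.

\section{Angular mechanics inside confined conformal mechanics}
\label{sec:slice}

\noindent
Let $H_0=\frac12p^2+V(q)$, where $V$ is analytic and homogeneous of degree $-2$ on a connected
open cone in $\R^N$. We keep the conventions of \cite{hkl},
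\be
\{p_i,q_j\}=\delta_{ij},\qquad \hat f=\{f,\cdot\},\qquad
S_+=H_0,\qquad S_-=-K,\qquad S_z=-\sfrac12D .
\ee
The integrals of $H_0$ from which we start are real, analytic in $q$ and polynomial in $p$.
We say that $I$ has weight $d=2s$ if $\hat S_+I=0$ and $\hat S_zI=sI$. Its descendants
$I^{(l)}=\hat S_-^lI$ obey
\be
\label{desc}
\hat S_zI^{(l)}=(s-l)\,I^{(l)},\qquad \hat S_+I^{(l)}=l\,(d-l+1)\,I^{(l-1)} .
\ee
Since $\hat S_-=q\cdot\partial_p$, they are collected in a polynomial in one variable,
\be
\label{It}
I(t):=\sum_l\frac{(-t)^l}{l!}\,I^{(l)}=I(p-tq,\,q).
\ee
The shift of $p$ is canonical for real $t$. Hence the polynomial identity
\be
\label{shift}
\{I(t),J(t)\}=\{I,J\}(t)
\ee
holds for all complex $t$ and for any two functions polynomial in the momenta.

In this section we assume $V>0$, so that $\ical>0$. Take the confined Hamiltonian with
unit frequency and the complex conformal generator
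\be
H=H_0+K,\qquad B=H_0(i)=H_0-K-iD .
\ee
The relations \eqref{sl2} and \eqref{ical} give
\be
\label{HB}
\{H,B\}=-2iB,\qquad \{B,\bar B\}=4iH,\qquad H^2=\ical+B\bar B .
\ee
Moreover, $H=B+iD(i)$. For an integral of weight $d$, \eqref{shift} therefore implies
\be
\label{BI}
\{B,I(i)\}=0,\qquad \{H,I(i)\}=-id\,I(i).
\ee
Thus $I(i)$ is, up to normalization, the top harmonic $\tilde I_{ss}$ of the confined
system \cite{gonera99,hkl}.

Consider the submanifold on which the confined motion has constant radius,
\be
\label{Sigma}
\Sigma=\{B=0\}=\{\,p_r=0,\ \ r=\ical(u)^{1/4}\,\}.
\ee
It is parametrized by $u$, and the radial part $dp_r\wedge dr$ of the symplectic form
vanishes on it. So $\Sigma$ is a copy of the angular phase space with its own Poisson
bracket, which we denote by $\{\cdot,\cdot\}_\Sigma$. By \eqref{HB}, the flow of $H$ preserves
$\Sigma$, and
\be
\label{H-Sigma}
H\big|_\Sigma=\sqrt{\ical}\ .
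\ee
Expand the integral as $I=\sum_lf_{s,l}(u)\,p_r^{d-l}r^{-l}$. The shift \eqref{It} acts by
$p_r\to p_r-tr$, so the restriction of the top harmonic is
\be
\label{w}
w[I]:=I(i)\big|_\Sigma=\ical^{-d/4}\sum_{l}\bigl(-i\sqrt{\ical}\,\bigr)^{d-l}f_{s,l}(u).
\ee
In terms of the angular harmonics of \cite{hkl} it equals
$(-i\sqrt2)^{2s}\,\ical^{s/2}\tilde f_{ss}$.

We claim that {\it the map $I\mapsto w[I]$ preserves Poisson brackets and diagonalizes
the angular flow}:
\be
\label{hom}
\{w[I],w[J]\}_\Sigma=w[\{I,J\}],\qquad
\{\sqrt{\ical},w[I]\}_\Sigma=-id\,w[I].
\ee
Indeed, if the vector field $\hat F$ is tangent to the symplectic submanifold $\Sigma$, then
$\{F|_\Sigma,G|_\Sigma\}_\Sigma=\{F,G\}|_\Sigma$ for every $G$. The choice $F=H$ proves the
second relation. For the first one take
\be
F=I(i)-cB\qquad\textrm{with}\qquad c=\frac{\{I(i),\bar B\}}{4iH}\ .
\ee
This function restricts to $w[I]$. By \eqref{HB} and \eqref{BI}, its brackets with $B$ and
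$\bar B$ vanish on $\Sigma$, so $\hat F$ is tangent to $\Sigma$. Finally, on $\Sigma$ we have
\be
\{F,J(i)\}=\{I(i),J(i)\}-c\,\{B,J(i)\}=\{I,J\}(i),
\ee
which is the assertion. The leading coefficient $I\mapsto f_{s,0}$ was already known to be a
Poisson homomorphism \cite{hkln}, but it is not an eigenfunction of the angular flow.

Now let $H_0,I_1,\ldots,I_{N-1}$ be in involution, with $I_a$ of weight $d_a$, and put
$w_a=w[I_a]$. By \eqref{hom} the $w_a$ commute and rotate with frequencies $d_a$.
Provided $w_1$ is not identically zero, the $N{-}1$ functions
\be
\label{w-ratio}
\ical\qquad\textrm{and}\qquad w_a^{\,d_1}\big/\,w_1^{\,d_a}\qquad\textrm{for}\quad a=2,\ldots,N{-}1
\ee
are therefore angular integrals in involution. They are complex, and rational in the
momenta and $\sqrt\ical$. Ratios of harmonics were mentioned as integrals in \cite{hlns};
the new fact is that these ones commute. For the Calogero models, their independence is shown in
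Section~\ref{sec:calogero}.

\section{Real commuting integrals: classical and quantum case}
\label{sec:com}

\noindent
Suppose now that $V$, of any sign, is independent of one Cartesian coordinate $X$, with
momentum $\Pi$. For a many-body system this is the center of mass. A prime will mark
the quantities of the relative motion,
\be
H_0=H'+\sfrac12\Pi^2,\qquad K=K'+\sfrac12X^2,\qquad D=D'+X\Pi .
\ee
Assume that the relative system has independent commuting integrals
$H',I_1,\ldots,I_{N-2}$ of weights $2,d_1,\ldots,d_{N-2}$.

The pair $(\Pi,X)$ is a conformal doublet. As in the classical passage from a
semi-invariant of binary forms to a covariant, we insert its ratio into \eqref{It}.
From $\hat S_+X=\Pi$ and $\hat S_-\Pi=X$ we find
\be
\label{tau}
\tau:=X^{-1}\Pi,\qquad
\hat S_-\tau=1,\qquad \hat S_z\tau=\tau,\qquad \hat S_+\tau=-\tau^2 .
\ee
For a relative integral $I$ of weight $d=2s$, the sum $\hat S_-I(\tau)$ telescopes, and
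\eqref{desc} gives
\be
\label{S-Itau}
\begin{gathered}
\hat S_-I(\tau)=0,\qquad \hat S_zI(\tau)=s\,I(\tau),\\
\hat S_+I(\tau)=\sum_l\frac{(-\tau)^{l+1}}{l!}\,\bigl[\,l+(d-l)\,\bigr]\,I^{(l)}=-d\,\tau\,I(\tau).
\end{gathered}
\ee
All three generators thus annihilate the ratios of weight zero,
\be
\label{F}
F_a=I_a(\tau)^2\,\bigl(2H'(\tau)\bigr)^{-d_a}\qquad\textrm{for}\quad a=1,\ldots,N{-}2 .
\ee
Since $\hat S_-=r\partial_{p_r}$ and $2\hat S_z=p_r\partial_{p_r}-r\partial_r$, the $F_a$ depend on
$u$ alone. By \eqref{ical} they commute with $\ical$.
Furthermore, $\tau$ commutes with all relative variables. It can hence be treated as a
constant in \eqref{shift}, and we obtain
\be
\label{Itau-comm}
\{I_a(\tau),I_b(\tau)\}=\{I_a(\tau),H'(\tau)\}=0
\qquad\longrightarrow\qquad \{F_a,F_b\}=0 .
\ee
To verify independence, restrict to the hypersurface $\Pi=0$, $X\neq0$. There,
\be
\label{indep}
F_a=I_a^2\,(2H')^{-d_a}\qquad\textrm{and}\qquad \ical=\ical'+2H'X^2 .
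\ee
The former are independent functions of the relative variables, and only the latter
involves $X$. By analyticity the differentials are independent on a dense open set.
We conclude that {\it $\ical,F_1,\ldots,F_{N-2}$ form a complete set of real commuting
integrals of the angular system, rational in the momenta.}

In the quantum case, $\hat f=\frac{i}{\hbar}[f,\cdot]$, and we assume that $H'$ and the
$I_a$ are commuting differential operators. The maps $\hat S_{\pm,z}$ are still derivations
obeying the conformal algebra, so \eqref{desc} holds. The relation \eqref{shift} holds for
commutators, because $e^{-t\hat S_-}$ is an automorphism. With the ordering chosen in
\eqref{tau}, no correction appears:
\be
\hat S_+(X^{-1}\Pi)=-X^{-1}\Pi X^{-1}\Pi=-\tau^2 .
\ee
The operator $\tau$ commutes with all relative operators, so \eqref{S-Itau} and
\eqref{Itau-comm} follow as before.

The operators $r^{d_a}I_a(\tau)$ and $r^2H'(\tau)$ commute with each other and with $K$ and $D$.
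They are therefore differential operators on the sphere.
The powers of $r$ cancel in \eqref{F}, which now defines elements of the skew field of fractions
of such operators. These commute with each other and with $\ical$.
If $I_a$ has order $d_a$ and the principal symbols of $H',I_a$ are independent, then
\eqref{indep}, applied to symbols, shows that $\ical$ and the $F_a$ are algebraically independent.
This is an algebraic statement: we do not claim that the quantum $F_a$ are self-adjoint
operators on the Hilbert space.

\section{The angular Calogero models}
\label{sec:calogero}

\noindent
We first treat the model \eqref{Calogero} in terms of the usual matrices \cite{moser,perelomov81}
\be
Q_{ij}=\delta_{ij}q_i,\qquad P_{ij}=\delta_{ij}p_i+(1-\delta_{ij})\frac{ig}{q_i-q_j}\ .
\ee
The relative Liouville integrals are $\tr P'^{\,n}$ with $n=2,\ldots,N$, where $P'$ is the
traceless part of $P$ and $\tr P'^{\,2}=2H'$. Here $\tau=\tr P/\tr Q$, so the shift \eqref{It}
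replaces $P'$ by the traceless matrix $P-\tau Q$. After clearing denominators, \eqref{F}
becomes
\be
\label{F-trace}
F_{n-2}=\frac{(\tr Z^n)^2}{(\tr Z^2)^n}\qquad\textrm{for}\quad n=3,\ldots,N,
\qquad\textrm{where}\qquad Z=(\tr Q)\,P-(\tr P)\,Q .
\ee
{\it Together with $\ical$, these are Liouville integrals of the angular Calogero model for every $N$.}
The matrix $Z$ is hermitian, and for $g\ne0$ it vanishes only if $\tr P=\tr Q=0$.
So the integrals take values in $[0,1]$ and are analytic outside an invariant submanifold of
codimension two. The quantum integrals of \eqref{Calogero} \cite{heckman} have symmetric polynomials in
$p$ as principal symbols, so the quantum construction of Section~\ref{sec:com} applies as well.

Next, take the model \eqref{Coxeter} in a Weyl chamber, with $N\ge2$ and all $g_\alpha>0$.
The roots need not span $\R^N$. Let $q^2,\sigma_1,\ldots,\sigma_{N-1}$ be basic invariants of $W$,
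with $\sigma_a$ of degree $d_a$. For \eqref{Calogero} the $d_a$ are $1,3,4,\ldots,N$.
There are commuting integrals $I_a=\sigma_a(p)+\ldots$ of weight $d_a$, which are homogeneous of
degree $d_a$ in $p$ and $g$ jointly \cite{heckman}.

The functions \eqref{w-ratio} built from them are independent. To see this, note that a rescaling of
the angular momenta is equivalent to a rescaling of the couplings. By continuity and
analyticity it is then enough to find one point of independence at $g=0$.
In this limit $\Sigma$ is an open part of the cone $b^2=0$, where $b=p-iq$, and
\be
w_a=\sigma_a(b),\qquad \sqrt\ical=\sfrac12\,b\cdot\bar b .
\ee
The Jacobian of the basic invariants does not vanish off the mirrors, so the $w_a$ are local
holomorphic coordinates on the cone. Their ratios in \eqref{w-ratio} are thus independent.
They are also invariant under rescalings of $b$, which $\ical$ is not.

The integrals \eqref{w-ratio} and \eqref{F-trace} are explicit but have singular loci.
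We now show that regular ones exist as well.
{\it There is a real-analytic diffeomorphism $u\mapsto(\zeta_1,\ldots,\zeta_{N-1})$ of the angular
phase space onto $\C^{N-1}$ such that}
\be
\label{osc}
\{\zeta_a,\bar\zeta_b\}=i\delta_{ab},\qquad \{\zeta_a,\zeta_b\}=0,\qquad
\sqrt{\ical}=\gamma+\sum_{a=1}^{N-1}d_a|\zeta_a|^2
\qquad\textrm{with}\quad \gamma=\sum_{\alpha>0}g_\alpha .
\ee
Thus the $|\zeta_a|^2$ are action variables which are analytic everywhere, although we have no
closed formula for them. The expression for $\ical$ agrees with the classical limit of the
spectrum \cite{flp} used in \cite{hln14}.

The proof transfers two known properties of the confined model, its normal frequencies
\cite{cs} and its periodicity \cite{cfs}, to $\Sigma$. We include their short derivations.
The function
\be
U=\sfrac12q^2-\sum_{\alpha>0}g_\alpha\ln(\alpha\cdot q)
\ee
is strictly convex and proper on the chamber, so it has a unique critical point $q_*$.
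The mixed terms with $\alpha\neq\beta$ cancel in $(\partial U)^2$ by the standard root-system
identity \cite{dunkl}, and we get
\be
H=\gamma+\sfrac12p^2+\sfrac12(\partial U)^2 .
\ee
Hence $H$ takes its minimum $\gamma$ only at the point $o$ given by $p=0$, $q=q_*$.
The normal frequencies there are the eigenvalues of the Hessian of $U$, that is, of the linearized
vector field $\partial U$. On a basic invariant $\sigma$ of degree $d$, this field acts as
\be
\partial U\cdot\partial\sigma=d\,\sigma-\sum_{\alpha>0}g_\alpha\,\frac{\alpha\cdot\partial\sigma}{\alpha\cdot q}\ .
\ee
The last sum is an invariant polynomial of degree $d{-}2$. In the coordinates
$(q^2,\sigma_a)$ the linearization is therefore triangular, with eigenvalues $2,d_1,\ldots,d_{N-1}$.
By the first two relations in \eqref{HB}, $o$ lies on $\Sigma$, and the mode transverse to $\Sigma$
has frequency $2$.

Further, $\sigma_a(q)$ is, up to sign, the top coefficient of $I_a(t)$. It thus belongs to a
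finite-dimensional conformal multiplet, as does $q^2$. On such a multiplet $\hat H$ is
diagonalizable with eigenvalues in $i\Z$. So all basic invariants of $q$ are
$2\pi$-periodic under the flow of $H$. They separate the points of the chamber, which makes
$q$ and $p=\dot q$ periodic too.

Since $H$ is proper and $\Sigma$ is closed, \eqref{H-Sigma} now shows that the analytic function
$h=\sqrt\ical-\gamma$ has three properties:
\begin{itemize}
\item[(i)] it is proper, nonnegative, and vanishes at the single point $o$;
\item[(ii)] this minimum is nondegenerate, with normal frequencies $d_1,\ldots,d_{N-1}$;
\item[(iii)] its Hamiltonian flow is $2\pi$-periodic.
\end{itemize}
In Appendix~\ref{app:A} we deduce \eqref{osc} from them.

\section{Polynomial Liouville integrals for $D_4$, $F_4$ and $H_4$}
\label{sec:rank4}

\noindent
In this section $N=4$, and we begin with the quantum model. We set $\hbar=1$, replace
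$g_\alpha^2$ by $k_\alpha(k_\alpha{-}1)$, and conjugate all operators by
$\Delta=\prod_{\alpha>0}(\alpha\cdot q)^{k_\alpha}$.
The Dunkl operators \cite{dunkl} and the Dunkl angular momenta are
\be
\nabla_i=\partial_i+\sum_{\alpha>0}\frac{k_\alpha\alpha_i}{\alpha\cdot q}\,(1-s_\alpha),\qquad
M_{ij}=-i\,(q_i\nabla_j-q_j\nabla_i),\qquad i,j=0,1,2,3 .
\ee
Let $\Res$ denote the differential operator by which a $W$-invariant expression acts on
$W$-invariant functions. Then $H_0=-\frac12\Res\nabla^2$. The $M_{ij}$ are formally hermitian
for the measure $|\Delta|^2d^4q$, and they commute with $\nabla^2$, $r^2$ and $E=q\cdot\partial$.
With a suitable additive constant, the angular Hamiltonian reads \cite{flp,fh}
\be
\label{q-ical}
\ical=\lambda^2-r^2\Res\nabla^2=\Res\sum_{i<j}M_{ij}^2+(\kappa+1)^2,
\qquad \lambda=E+\kappa+1,\qquad \kappa=\sum_{\alpha>0}k_\alpha .
\ee

Identify $\R^4$ with the quaternions. The roots of $D_4$, $F_4$ and $H_4$, scaled to unit length,
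form the binary tetrahedral, octahedral and icosahedral group, respectively, and
$s_\alpha q=-\alpha\bar q\alpha$ \cite{conway}.
Let $\widetilde\Gamma$ be the binary tetrahedral group for $D_4$ and $F_4$ and the binary
icosahedral group for $H_4$, and put $\Gamma=\widetilde\Gamma/\{\pm1\}$.
For $F_4$, the two couplings belong to $\widetilde\Gamma$ and to its complement.
The group $\widehat W$ generated by $W$ and by the maps $q\mapsto aqb^{-1}$ with
$a,b\in\widetilde\Gamma$ is finite and preserves the roots and the couplings.
We denote by $\cA$ the algebra of restrictions $\Res$ of $\widehat W$-invariant noncommutative
polynomials in the $M_{ij}$. Its elements are differential operators on $S^3$ which commute
with $\ical$.

The two copies of $\Gamma$ rotate the two vectors $\bL$ and $\bR$ with components
\be
L_1=M_{23}+M_{01},\qquad R_1=M_{23}-M_{01}\qquad\textrm{and cyclic in }1,2,3,
\ee
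and the reflection in the root $1$ exchanges them. The following table lists the data that we need:
\be
\label{table}
\begin{array}{c|c|c|c|c}
 & \ \ell\ & f(\bL) & n & n' \\ \hline
D_4\ & 3 & L_1L_2L_3 & \ (2,3,3)\ & \ (3,3,3)\\
F_4\ & 4 & \ L_1^4+L_2^4+L_3^4\ & (2,3,3) & \ (2,4,4)\\
H_4\ & 6 & \sum_{v}(v\cdot\bL)^6 & (2,3,5) & \ (2,3,6)
\end{array}
\ee
Here $v$ runs over unit vectors along the six fivefold axes. The last two columns are explained below.

Our result is the following. {\it For all values of the couplings, the hermitian integral
\be
\label{C1}
C_1=\Res\,\bigl[f(\bL)+f(\bR)\bigr]_{\rm sym}
\ee
of order $\ell$, with all products symmetrized, commutes with a hermitian integral $C_2\in\cA$ of
order $2\ell$. The principal symbol of $C_2$ equals $f(\bL)^2+f(\bR)^2$ on the locus
$\bL^2=\bR^2=0$, and $\ical,C_1,C_2$ are algebraically independent. Their classical limits are
Liouville integrals of the classical angular model, polynomial in the momenta.}
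For example, in the standard coordinates for $D_4$, where the roots are $\pm e_i\pm e_j$,
\be
C_1\ \sim\ \Res\,\sum_i\Bigl[\,\prod_{j\neq i}M_{ij}\Bigr]_{\rm sym}.
\ee

For the proof we restrict $\cA$ to the complex null cone
$\cN=\{q\in\C^4:\ q^2=0,\ q\ne0\}$. This is possible because its elements commute with $r^2$.
By \eqref{q-ical},
\be
\label{I-lambda}
\ical=\lambda^2\qquad\textrm{on}\quad\cN .
\ee
The link between Dunkl angular momenta and Cherednik algebras on the projective quadric
$\cQ=\cN/\C^*$ was pointed out by Etingof \cite[Section 4.5]{etingof}.
We use it in the following form.
Near a generic point of a mirror in $\cQ$, let $t$ be a transverse coordinate which is odd under
$s_\alpha$, and let $\cO^+$ be the space of even holomorphic germs. Let $\rho$ be a nonvanishing
even local function of degree one on $\cN$. We call a differential operator $\cT$ on $\cN$ with rational
coefficients, depending polynomially on the $k_\alpha$, {\it admissible} if
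\begin{itemize}
\item[(a)] it is $\widehat W$-invariant and commutes with $E$;
\item[(b)] its coefficients are regular off the mirrors;
\item[(c)] at each mirror it preserves $\rho^m\cO^+$ and $\rho^m\,t^{1-2k_\alpha}\cO^+$ for all
$m\in\C$.
\end{itemize}
By its degree we mean the joint degree in the derivatives and the couplings.
In Appendix~\ref{app:B} we show that an admissible operator of degree at most $d$ has the form
\be
\label{decomp}
\cT=A+\lambda A'\qquad\textrm{with}\quad A,A'\in\cA ,
\ee
where $A$ and $A'$ have degrees at most $d$ and $d{-}1$. We also show that $\cT$ determines $A$ and $A'$
as operators on $\R^4$. It remains to find two commuting admissible operators.

A complex quaternion is a $2\times2$ matrix with determinant $q^2$. A point of $\cN$ is a matrix of
rank one, bilinear in two spinors $\xi$ and $\eta$ which span its image and its kernel.
Hence $\cQ=\PP^1\times\PP^1$, with coordinates $x_1=[\xi]$ and $x_2=[\eta]$.
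The two copies of $\Gamma$ act on the two factors. Quaternionic conjugation exchanges image and
kernel, so that
\be
s_\alpha:\ (x_1,x_2)\ \mapsto\ (\alpha x_2,\,\alpha^{-1}x_1),
\qquad\textrm{with the mirror}\quad x_1=\alpha x_2 .
\ee
The quotient $Y=\PP^1/\Gamma$ is a sphere with three branch points, whose orders $n$ are listed in
\eqref{table}. Write $z_i\in Y$ for the image of $x_i$. For $F_4$, the octahedral group induces an
involution $\iota$ of $Y$, which fixes the point of order two and exchanges the other two.
The mirrors are exactly the preimages of the curves
\be
\label{curves}
z_1=z_2\qquad\textrm{and, for $F_4$,}\qquad z_1=\iota z_2 .
\ee
The group $\widehat W$ acts on $Y\times Y$ through $z_1\leftrightarrow z_2$ and, for $F_4$,
through $(\iota,\iota)$.

The main observation is that the same configuration arises from a complex torus.
Let $\cE$ be the elliptic curve with $\Z_\ell$ symmetry. The quotient $\cE/\Z_\ell$ is also a sphere with
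three branch points, of the orders $n'$ in \eqref{table}. We identify it with $Y$, matching the branch
points in the listed order. At each of them either $n'=n$ or $n'=n{+}1=\ell$. In the latter case we
call the point special.

For $D_4$ and $H_4$, let the complex reflection group $G=S_2\ltimes\Z_\ell^2$ act on
$\cX=\cE\times\cE$, with flat coordinates $u_1,u_2$. The curves fixed by reflections are of two
kinds. Those with constant $u_i$ lie over the branch lines of $Y\times Y$, on which $z_i$ is a branch
point, and have stabilizers of order $n'$. The curves $u_1=\epsilon u_2$ with $\epsilon^\ell=1$ lie
over $z_1=z_2$ and have stabilizers of order two.

For $F_4$ we have $\cE=\C/\Z[i]$. The translation by $\varpi=(1{+}i)/2$ commutes with $\Z_4$.
It permutes the three branch points as $\iota$ does, and hence induces $\iota$ on $Y$.
In this case we let $G$ act on the torus $\cX=(\cE\times\cE)/\langle(\varpi,\varpi)\rangle$.
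The fixed curves are the images of those above, with the same stabilizers, and of the curves
$u_1=\epsilon u_2+\varpi$. The latter lie over $z_1=\iota z_2$ and form a separate $G$-orbit.

We now quote the result of \cite[Theorem 3.1 and Section 6]{efmv}; see also
\cite[Section 2]{acl} for the local description. To each fixed curve with stabilizer of order $n'$,
where $n'=2$ over \eqref{curves}, assign numbers $\mu_0,\ldots,\mu_{n'-1}$ with zero sum, in a
$G$-invariant way. Then there are commuting $G$-invariant differential operators
\be
\label{T}
T_j=\partial_{u_1}^{\,j\ell}+\partial_{u_2}^{\,j\ell}+\textrm{lower order}\qquad\textrm{for}\quad j=1,2
\ee
on $\cX$, with meromorphic coefficients which are regular off the fixed curves.
Near a generic point of such a curve, with transverse flat coordinate $x$, they lie in the
spherical Cherednik algebra. This algebra is generated by the invariant holomorphic functions,
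the tangential derivative, and
\be
\label{local}
x\partial_x\qquad\textrm{and}\qquad
\Bigl(\partial_x-\frac{\mu_{n'-1}}{x}\Bigr)\cdots\Bigl(\partial_x-\frac{\mu_0}{x}\Bigr).
\ee
Moreover, $T_j$ has joint degree $j\ell$ in the derivatives and the $\mu$'s. Indeed, it is
constructed in \cite{efmv} as a limit of polynomials of that degree in these parameters and in elliptic
Dunkl operators, which are themselves linear in the derivatives and the parameters.

Let $y=x^{n'}$, and let $\cO$ denote the invariant holomorphic germs. The second operator in
\eqref{local} annihilates $x^{l+\mu_l}$. Therefore $T_j$ preserves each of the spaces
\be
\label{exponents}
y^{e_l}\cO,\qquad\textrm{where}\quad e_l=\frac{l+\mu_l}{n'}\ ,\qquad
\sum_{l=0}^{n'-1}e_l=\frac{n'-1}{2}\ .
\ee
Apart from this sum rule the exponents $e_l$ are arbitrary. With a free parameter $\nu$, we choose
\be
\label{choice}
\begin{array}{lll}
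\textrm{over the curves \eqref{curves}:} & e_0=k_\alpha/2, & e_1=(1-k_\alpha)/2,\\[3pt]
\textrm{over non-special branch lines:}\quad & e_l=l/n\quad(0\le l<n), & \\[3pt]
\textrm{over special branch lines:} & e_l=(l-\nu)/n\quad(0\le l<n),\quad & e_n=\nu+\frac12 .
\end{array}
\ee
The sum rule holds in all three cases. By invariance, the $T_j$ descend to $Y\times Y$, and from
there we pull them back to $\widehat W$-invariant operators on $\cQ$.

Let $\Phi$ be the binary form with simple zeros at the points of $\PP^1$ above the special points.
Its degree is $6$, $4{+}4$ or $12$, that is, $2\ell$. Then $\phi=\Phi(\xi)\Phi(\eta)$ is a function of
degree $2\ell$ on $\cN$. On local functions of degree $m$ we define
\be
\label{cT}
\cT_j=\Delta^{-1}\phi^{\nu}\ T_j\ \phi^{-\nu}\Delta
\qquad\textrm{with}\qquad \nu=\frac{m+\kappa}{2\ell}\ .
\ee
This makes sense, because multiplication by $\phi^{-\nu}\Delta$ produces a function of degree zero.
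The dependence on $m$ is polynomial. Replacing $m$ by $E$, we obtain two commuting differential operators
on $\cN$, of degrees $\ell$ and $2\ell$.

These operators are admissible. Property (a) holds since the logarithmic differentials of $\Delta$ and
$\phi$ are $\widehat W$-invariant. At a mirror, $y$ equals $t^2$ and $\phi^{-\nu}\Delta$ equals
$t^{k_\alpha}$ up to even nonvanishing factors, so the first line of \eqref{choice} is property (c).
For (b), we only have to examine generic points above the branch lines. There $y$ is a transverse
coordinate on $Y\times Y$ and $y^{1/n}$ is one on $\cQ$. The holomorphic germs on $\cQ$ thus form the
space $\bigoplus_{l<n}y^{l/n}\cO$. The function $\phi$ does not vanish on a non-special line and
vanishes like $y^{1/n}$ on a special one. By the last two lines of \eqref{choice}, $\cT_j$ maps
holomorphic germs to holomorphic germs, for every $m$. Applying it to monomials of increasing degree,
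we see that its coefficients have no pole there.

Next we compute the principal symbols on the locus where the symbol of $E$ vanishes.
They are functions on $T^*\cQ$, where $\bL^2=\bR^2=0$. The flat coordinate $u_1$ is a local
coordinate on $\PP^1$, except at a zero $x_*$ of $\Phi$, where it behaves like
$(x_1-x_*)^{1-1/\ell}$. Hence $p_{u_1}^\ell$ is proportional to $\Phi(x_1)\,p_{x_1}^\ell$.
This is a nonzero $\Gamma$-invariant polynomial of degree $\ell$ in $\bL$, and modulo $\bL^2$
the only such polynomials are the multiples of $f(\bL)$. After a constant rescaling, the symbol of $\cT_j$
on $T^*\cQ$ is therefore
\be
\label{symbols}
f(\bL)^j+f(\bR)^j\qquad\textrm{for}\quad j=1,2 .
\ee

For $\cT_1$, the decomposition \eqref{decomp} reduces to $C_1$ plus a polynomial in $\lambda$,
as shown in Appendix~\ref{app:B}. Writing $\cT_2=A+\lambda A'$, we obtain
\be
0=[\cT_1,\cT_2]=[C_1,A]+\lambda\,[C_1,A']\qquad\textrm{on}\quad\cN .
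\ee
The uniqueness of \eqref{decomp} implies that $[C_1,A]=0$ on $\R^4$. For real couplings $C_1$ is
hermitian, so it also commutes with
\be
C_2=\sfrac12\,(A+A^\dagger)\ \in\ \cA .
\ee
The polynomial \eqref{symbols} is real, so $C_2$ has the stated symbol.

The symbol of $\ical$ is $\bL^2=\bR^2$. Suppose there were a polynomial relation between the three symbols.
We may cancel all factors of $\bL^2$ and then put $\bL^2=0$. This leaves a nontrivial relation between
the two functions \eqref{symbols}, which is impossible since $f(\bL)$ and $f(\bR)$ are independent.
Hence the symbols, and with them the operators, are algebraically independent.

Finally, undo the conjugation by $\Delta$, and keep in $\ical$, $C_1$ and $C_2$ the terms of top degree
$2$, $\ell$ and $2\ell$, with $-i\partial\to p$ and $k_\alpha\to g_\alpha$.
In top degree a commutator becomes a Poisson bracket, and $\ical$ becomes the classical angular
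Hamiltonian of \eqref{Coxeter}. We thus get three real functions in involution, polynomial in the
momenta. Their leading terms in the momenta are the principal symbols above, so they are
independent for all $g_\alpha$. This completes the proof.

\appendix
\numberwithin{equation}{section}

\section{}
\label{app:A}

\noindent
Here we derive \eqref{osc} from the properties (i)--(iii) of Section~\ref{sec:calogero}.
In the smooth category this step is a case of a theorem of Karshon and Ziltener \cite{kz}:
a Hamiltonian action of a compact group on a contractible symplectic manifold with proper momentum map
is globally linearizable. We obtain an analytic map by combining the standard
Liouville-flow argument with Poincar\'e's linearization theorem.

The symplectic form $\Omega$ of the angular phase space is exact, and in our conventions
$\Omega(\hat h,\cdot)=-dh$. Averaging the canonical one-form over the periodic flow of $h$, we get an
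invariant analytic one-form $\vartheta$ with $d\vartheta=\Omega$. Invariance means that
$d(\vartheta(\hat h))=dh$. Since both functions vanish at $o$, we have $\vartheta(\hat h)=h$.
Define the analytic vector field $v$ by $\Omega(v,\cdot)=\vartheta$. Then
\be
\label{liouville}
\mathcal L_v\Omega=\Omega\qquad\textrm{and}\qquad v(h)=\Omega(v,\hat h)=h .
\ee
So $h$ grows like $e^t$ along the flow $\varphi_t$ of $v$. By (i), this flow is complete,
and every trajectory tends to $o$ for $t\to-\infty$. In particular, $v$ vanishes at $o$.

Let $\Lambda$ be the linear part of $v$ at $o$. By \eqref{liouville}, $\Lambda-\frac12$ is
antisymmetric with respect to the Hessian of $h$, which is positive definite by (ii).
Hence $\Lambda$ is diagonalizable, and all its eigenvalues have real part $\frac12$.
Their convex hull does not contain zero, and none of them is a sum of two or more eigenvalues.
Under these two conditions, Poincar\'e's theorem \cite{arnold} provides an analytic chart $\psi$ from a
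neighborhood $\{h<\varepsilon\}$ of $o$ to the tangent space, tangent to the identity, in which $v$ is linear.
Such a chart is unique and therefore real. We extend it by
\be
\Psi(u)=e^{t\Lambda}\,\psi\bigl(\varphi_{-t}(u)\bigr)\qquad\textrm{for sufficiently large }t .
\ee
The right-hand side does not depend on $t$. It defines an injective local diffeomorphism, which is
analytic. It is also surjective, because $e^{t\Lambda}$ expands all vectors by the factor $e^{t/2}$.

In the global coordinates $\Psi$, the pullback by $e^{t\Lambda}$ multiplies both $\Omega$ and $h$ by
$e^t$. On the other hand, it multiplies the norm of a Taylor term of degree $j$ by $e^{jt/2}$ for a
function, and by $e^{(j+2)t/2}$ for a two-form. Consequently, $\Omega$ has constant coefficients and $h$
is a positive quadratic form. A linear canonical transformation brings it to normal modes, whose
frequencies are the $d_a$ by (ii). This is \eqref{osc}.

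\section{}
\label{app:B}

\noindent
Here we prove the existence and uniqueness of the decomposition \eqref{decomp} and evaluate it for $\cT_1$.

We first check that $\lambda$ and the elements of $\cA$ are admissible. Only property (c) for $\cA$
needs an argument. Consider germs along the $W$-orbit of a generic point of a mirror, and put
$t=\alpha\cdot q$ and $k=k_\alpha$. The Dunkl operators preserve holomorphic germs. They also preserve
the germs $t^{-2k}\chi$ with holomorphic $\chi$, if the symbol $t^{-2k}$ is declared odd under $s_\alpha$,
because
\be
\Bigl(\partial_t+\frac kt\,(1-s_\alpha)\Bigr)\,t^{-2k}\chi
=t^{-2k}\Bigl(\partial_t\chi-k\,\frac{\chi-s_\alpha\chi}{t}\Bigr).
\ee
The invariant elements of these two spaces are the even germs and their products with $t^{1-2k}$.
Restriction to the cone gives (c).

Now let $\cT$ be admissible, of order $n$ in the derivatives. We claim that its principal symbol has no
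pole on the mirrors. Complete $t$ by an even coordinate $x$ on $\cQ$. By (a), the Laurent expansion in
the coordinates $(t,x,\rho)$ reads
\be
\cT=\sum_{j\le j_0}t^{-2j}\,G_j(t\partial_t;\,x,\partial_x,E),
\ee
where each $G_j$ has order at most $n$. Apply this to $\rho^m t^c\chi(x)$. For $j>0$, property (c)
forces $G_j$ to vanish when its first argument takes the values
\be
c=2l\qquad\textrm{and}\qquad c=1-2k+2l\qquad\textrm{for}\quad l=0,\ldots,j{-}1 .
\ee
For $2k\notin\Z$ these are $2j$ distinct numbers. Thus $G_j$ is divisible by a polynomial of degree
$2j$ in $t\partial_t$. Its symbol of order $n$ is then divisible by $(tp_t)^{2j}$, which cancels the pole.
As $\cT$ is polynomial in the couplings, the claim holds for all their values.
By (b) and Hartogs' theorem, the symbol is regular on all of $T^*\cN$.

Let $e$ be the symbol of $E$. On the locus $e=0$, the symbol of $\cT$ is a global section of
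\be
S^nT\cQ=\bigoplus_{a+b=n}\cO(2a,2b)\qquad\textrm{on}\quad\cQ=\PP^1\times\PP^1 .
\ee
The symbols of $\bL$ and $\bR$ span the sections of $\cO(2,0)$ and $\cO(0,2)$, and their products span
those of $\cO(2a,2b)$. So we can subtract a polynomial in $\bL$ and $\bR$, divide by $e$, and repeat.
It follows that the symbol of $\cT$ is a homogeneous polynomial in $\bL$, $\bR$ and $e$.
By averaging, we choose this polynomial to be $\widehat W$-invariant.

Substitute into it symmetrized products of the Dunkl angular momenta, replace $e$ by $\lambda$, and apply
$\Res$. This gives an admissible operator with the same principal symbol as $\cT$, and its degree does not
exceed that of $\cT$. The difference is admissible and has lower order. By induction, $\cT$ is a polynomial
in $\lambda$ with coefficients in $\cA$. Using $\lambda^2=\ical\in\cA$, we arrive at \eqref{decomp} with the
stated bounds on the degrees.

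For $\cT_1$, only invariants of degree at most $\ell$ occur in this process.
The invariants of the tetrahedral rotation group are generated in degrees $2,3,4,6$, and those of the
icosahedral one in degrees $2,6,10,15$. For $F_4$, the cubic invariants $L_1L_2L_3$ and $R_1R_2R_3$ are
excluded, since both change sign under the product of two reflections from different orbits.
Up to degree $\ell$, the $\widehat W$-invariants are therefore spanned by $f(\bL)+f(\bR)$ and polynomials in
$\bL^2$ and $\bR^2$. On $T^*\cN$ these two squares equal $e^2$. In view of \eqref{symbols}, the first
step of the induction subtracts $C_1$ and a multiple of $\lambda^\ell$, and all later steps subtract
multiples of lower powers of $\lambda$.

For uniqueness, suppose that $A+\lambda A'$ vanishes on $\cN$, where $A,A'\in\cA$ are not both zero on
$\R^4$. Let $n$ be the larger of the orders of $A$ and $\lambda A'$. Denote by $a$ and $a'$ the symbols of
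$A$ and $A'$ of orders $n$ and $n{-}1$. They are not both zero, and
\be
\label{aa}
a(q,p)+i\,(q\cdot p)\,a'(q,p)=0\qquad\textrm{whenever}\quad q^2=0 .
\ee
Since $A$ and $A'$ commute with the conformal generators, $a$ and $a'$ Poisson commute with $q^2$,
$q\cdot p$ and $p^2$. Hence they are invariant under the linear action of SL(2,$\C$) on the pair $(q,p)$.
A generic complex two-plane contains two null lines, which avoid the mirrors. So a generic orbit contains a
pair $(b_1,b_2)$ of null vectors with $b_1\cdot b_2\ne0$, and it also contains $(b_2,-b_1)$.
At these two points, $a$ and $a'$ take the same values, while $q\cdot p$ has opposite signs.
By \eqref{aa}, both $a$ and $a'$ vanish on every generic orbit. This is a contradiction, so $A=A'=0$.

\end{document}
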